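\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Function field $L$-functions on the 1-line]{Bounds for function field $L$-functions on the 1-line beyond the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M38, 11T24, 11R58.}
\keywords{Littlewood's bound, extreme values, character sums, class numbers.}

\begin{abstract}
We lower the factor $2$ in Littlewood's bounds on the $1$-line for characters of bounded order over $\F_q(T)$, to $12^{1/4}=1.861\ldots$ in the quadratic case. We also show that the analogue over $\F_q(T)$ of the Granville--Soundararajan conjecture on the maximum of $|\zeta(1+it)|$ is false.
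\end{abstract}

\maketitle

\section{Introduction}

The true size of $\zeta(1+it)$ has been in question for a century. Littlewood \cite{L26,L28a} deduced from the Riemann hypothesis that
\begin{equation}\label{littlewood}
|\zeta(1+it)|\le (2+o(1))\,e^{\gamma}\log\log t,\qquad
\frac{1}{|\zeta(1+it)|}\le (2+o(1))\,\frac{e^{\gamma}}{\zeta(2)}\log\log t,
\end{equation}
and he treated $L(1,\chi)$ in the same way \cite{L28b}. Unconditional results were long much weaker. For instance, Hiary, Leong and Yang \cite{HLY} gave explicit bounds of order $\log t/\log\log t$ for $\zeta$, $1/\zeta$ and $\zeta'/\zeta$ on the $1$-line. The recent proof of the Riemann hypothesis by Alp\"oge, with Claude (see \cite{Banks}), makes \eqref{littlewood} unconditional.

Two questions remain. The first is whether the factor $2$, which is expected to be $1$, can be lowered at all. Later refinements, such as \cite{LLS,CM}, change only the lower order terms. The second is whether random Euler products predict the maximum correctly. On that basis Granville and Soundararajan \cite{GS06} conjectured that
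\begin{equation}\label{GS}
\max_{T\le t\le 2T}|\zeta(1+it)|=e^{\gamma}\bigl(\log\log T+\log\log\log T+C_1+o(1)\bigr).
\end{equation}
Values of this size, up to $O(1)$, are known to occur \cite{AMM}.

Both questions have also been open over $\F_q(T)$, although the Riemann hypothesis has been available there since Weil. This is the setting in which we address them.

Fix a power $q$ of a prime $p$. Implied constants may depend on $q$. For a character $\chi$ put $L(s,\chi)=\sum\chi(A)|A|^{-s}$, where $A$ runs over the monic polynomials in $\F_q[T]$ and $|A|=q^{\deg A}$. Besides Dirichlet characters we consider the \emph{short interval characters of level $m$}. These are the characters of
\[
U_m=(1+u\F_q[[u]])/(1+u^{m+1}\F_q[[u]]),
\]
evaluated at $u^{\deg A}A(1/u)$. They play the part of $n^{it}$ with $|t|\le q^m$, and their $L$-functions are the usual model for $\zeta(s+it)$; see \cite[\S1.1]{Sawin}. The counterpart of $\log\log t$ is $\log_q m$, and that of $\zeta(2)$ is $\zeta_q(2)=q/(q-1)$. For $n\ge2$ let
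\[
\theta_n:=\Bigl(1-\tfrac{7}{16}\sin^2\tfrac{\pi}{n}\Bigr)^{1/2}<1,\qquad
c_n:=\tfrac32\bigl(\tfrac43\bigr)^{\theta_n}<2 .
\]

\begin{theorem}\label{upper}
Let $m\ge3$. Let $\chi$ be a Dirichlet character to a squarefree modulus of degree $m$, or a short interval character of level $m$. If $\chi$ has order $n\ge2$, then for all real $t$,
\begin{align*}
|L(1+it,\chi)|&\le c_n\,e^{\gamma}\log_q m+O(\log\log m),\\
\frac{1}{|L(1+it,\chi)|}&\le c_n\,\frac{e^{\gamma}}{\zeta_q(2)}\log_q m+O(\log\log m),\\
\Bigl|\frac{L'}{L}(1+it,\chi)\Bigr|&\le \frac{3+\theta_n}{2}\log m+O(\log\log m).
\end{align*}
For quadratic $\chi$ the constants are $c_2=12^{1/4}=1.861\ldots$ and $(3+\theta_2)/2=15/8$.
\end{theorem}

The Riemann hypothesis gives the constant $2$ in all three places. Our second theorem shows that, in the other direction, the random model underestimates the maximum. For short interval characters the analogue of \eqref{GS} is
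\begin{equation}\label{GSq}
\max_{\chi\ne1}|L(1,\chi)|=e^{\gamma}\bigl(\log_q m+\log_q\log m+O(1)\bigr).
\end{equation}

\begin{theorem}\label{lower}
Fix $0<\mu<2/e$. For all large $m$ there is a short interval character $\chi$ of level $m$ and order $p$ with
\[
|L(1,\chi)|\ge e^{\gamma}\bigl(\log_q m+\mu\sqrt{\log_q m}\,\bigr)-O(1).
\]
In particular, \eqref{GSq} is false for every $q$.
\end{theorem}

Both theorems apply to class numbers. Let $q$ be odd and let $D$ be monic and squarefree of degree $2g+1$. The curve $y^2=D(x)$ has class number $h=q^gL(1+it,(\frac{\cdot}{D}))$, where $q^{it}=\pm1$ is fixed by quadratic reciprocity. Hence
\[
\frac{\zeta_q(2)+o(1)}{12^{1/4}e^{\gamma}}\,\frac{q^g}{\log_q g}\le h\le (12^{1/4}+o(1))\,e^{\gamma}q^g\log_q g .
\]
The earlier bounds have $2$ in place of $12^{1/4}$; see Lumley \cite{Lumley}. For even $q$ the same inequalities hold for $y^2+y=f(x)$ with $\deg f=2g+1$, and Theorem~\ref{lower} gives infinitely many such curves with $h\ge e^{\gamma}q^g(\log_q g+0.73\sqrt{\log_q g})$. Previous constructions of large values over $\F_q(T)$, such as \cite{Lumley,Darbar}, have the shape \eqref{GSq}.

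We know of no earlier reduction of Littlewood's factor that holds for every quadratic character of a global field. The closest work is of two kinds. Gorodetsky and Kovaleva \cite{GK} pass the range of the Riemann hypothesis for the special characters attached to a single power sum, using a symmetry of the exponent. Kopparty \cite{Kopparty} combines Stepanov's method \cite{Stepanov} with error-locating polynomials and polynomials with gaps, for degrees within the range of Weil's bound.

Our arguments need the Frobenius map and prove nothing about $\zeta(s)$ itself. Theorem~\ref{upper} does not reach the expected constant $1$, and its saving tends to zero as the order $n$ grows. Theorem~\ref{lower} is consistent with the constant $1$, and does not concern quadratic characters in odd characteristic.

\section{Discussion}

For $x\in\F_{q^r}$ put $A_x(T)=\prod_{i<r}(T-x^{q^i})$. The Euler product gives
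\begin{equation}\label{logL}
\log L(s,\chi)=\sum_{r\ge1}\frac{S_r(\chi)}{rq^{rs}},\qquad S_r(\chi):=\sum_{x\in\F_{q^r}}\chi(A_x).
\end{equation}
Weil's bound $|S_r|\le mq^{r/2}$ is better than the trivial bound $q^r$ only when $r>2\log_q m$, and this is the source of Littlewood's factor. Weil's range cannot be enlarged for each single $r$. For example, let $q$ be odd, $m=q^j$, and let $\chi$ be the Jacobi symbol modulo $T^m+T$. For $x\in\F_{m^2}$ the element $x^m+x$ lies in $\F_m$, so it is a square in $\F_{m^2}$, and $|S_{2j}|=q^{2j}-m$. We show that behaviour of this kind can occur at only one $r$ beyond about $\frac32\log_q m$.

Let $\K$ be an algebraic closure of $\F_q$. We treat two cases together. In the \emph{multiplicative case}, $\oplus$ and $\ominus$ denote multiplication and division of nonzero rational functions over $\K$. In the \emph{additive case} they denote addition and subtraction. For $G\in\K[x]$ put
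\[
G_r(x):=G(x)\oplus G(x^q)\oplus\cdots\oplus G(x^{q^{r-1}}).
\]
Call $G$ \emph{trivial} if $G(x)\oplus B(x^q)=c\oplus B(x)$ for some $B\in\K(x)$ and $c\in\K$. In that event $G_r$ is constant on $\F_{q^r}$ away from the zeros and poles of $B$ (we may take $B\neq0$). Call $r$ \emph{exceptional} if $G_r$ takes one value on at least $7/8$ of $\F_{q^r}$.

\begin{proposition}\label{key}
Let $m\ge1$, and let $G\in\K[x]$ be nontrivial, with $\deg G\le(q-1)m$. Then at most one exceptional $r$ satisfies
\begin{equation}\label{range}
q^r\ge(1000\,q^3r)^{12}\,m^{3/2}.
\end{equation}
\end{proposition}

On $\F_{q^r}$ the substitution $x\mapsto x^q$ rotates the base $q$ digits of an exponent. We cut the circle of $r$ digits into three arcs and split $G_r$ into three pieces accordingly. Under \eqref{range} each piece has small degree in a suitable conjugate of $x$. If $r$ is exceptional, linear algebra turns the approximate relation between the pieces into an exact identity of rational functions. A second exceptional value makes this identity invariant under a partial Frobenius map. Iterating that map, as in Mahler's method, shows that $G$ is trivial.

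Theorem~\ref{lower} uses the same digits differently. In the random model, the chance that $\chi(P)$ is close to $1$ for all primes $P$ of degree at most $R$ is about $\exp(-cq^R/R)$, and comparing this with $q^{-m}$ leads to \eqref{GSq}. We restrict instead to exponents of small digit sum, which are those that define Reed--Muller codes. The conditions imposed by the primes are then highly dependent.

\section{Proof of Theorem~\ref{upper}}

Put $k=\log_q m$. We may assume that $m$ is large. Let
\[
r_0:=\bigl\lceil \tfrac32k+12\log_q(2000q^3k)\bigr\rceil,
\]
so that \eqref{range} holds for $r_0\le r\le2k$. By Lemma~\ref{dictionary} and Proposition~\ref{key}, for all these $r$ but at most one, $\chi(A_x)$ takes no nonzero value on $7/8$ of $\F_{q^r}$. It vanishes for at most $m$ values of $x$.

Consider such an $r$. Choose $\omega$ with $|\omega|=1$ and $\omega S_r=|S_r|$. The two largest values $v_1\ge v_2$ of $\Re(\omega\xi)$, as $\xi$ runs over the $n$th roots of unity, occur at adjacent roots. Therefore
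\[
|S_r|\le\bigl(\tfrac78v_1+\tfrac18v_2\bigr)q^r+m\le\bigl|\tfrac78+\tfrac18e^{2\pi i/n}\bigr|\,q^r+m=\theta_nq^r+m .
\]
We use $|S_r|\le q^r$ at the one remaining $r$, and Theorem~\ref{weil} for $r>2k$. This gives
\begin{equation}\label{tails}
\sum_{r\ge r_0}\frac{|S_r|}{rq^r}\le\theta_n\log\frac43+O\Bigl(\frac{\log k}{k}\Bigr),\qquad
\sum_{r\ge r_0}\frac{|S_r|}{q^r}\le\frac{\theta_n}{2}\,k+O(1).
\end{equation}

For $r<r_0$ we have $|S_r|\le q^r$, and
\begin{equation}\label{harmonic}
\sum_{r<r_0}\frac1r=\log\frac{3k}{2}+\gamma+O\Bigl(\frac{\log k}{k}\Bigr).
\end{equation}
The first and third bounds of the theorem follow from \eqref{logL}, \eqref{tails} and \eqref{harmonic}. For the second, note that there are $O(q^{r/2})$ proper prime powers of degree $r$. So for $\Re s=1$,
\begin{align*}
-\Re\sum_{r<r_0}\frac{S_r}{rq^{rs}}
&=\sum_{\deg P<r_0}\log\Bigl|1-\frac{\chi(P)}{|P|^s}\Bigr|+O(q^{-r_0/2})\\
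&\le\sum_{\deg P<r_0}\log\frac{1-|P|^{-2}}{1-|P|^{-1}}+O(q^{-r_0/2})\\
&=\sum_{r<r_0}\frac1r-\log\zeta_q(2)+O(q^{-r_0/2}).
\end{align*}
Adding the first estimate in \eqref{tails} completes the proof. \qed

\section{Proof of Proposition~\ref{key}}

A polynomial is \emph{$(Q,\theta)$-lacunary} in a variable if every exponent of that variable has least nonnegative residue at most $\theta Q$ modulo $Q$. A rational function is $(Q,\theta)$-lacunary if it is a quotient of two such polynomials. The sum, difference, product and quotient of a $(Q,\theta)$-lacunary and a $(Q,\theta')$-lacunary function are $(Q,\theta+\theta')$-lacunary.

We use the following fact repeatedly. A polynomial of degree less than $L$ in $v$ that vanishes under the substitution $w=v^L$ is zero.

Suppose that $r<r'$ are both exceptional and that $r$ satisfies \eqref{range}. We shall prove that $G$ is trivial.

\subsection{Parameters}

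Write $r=a+b+c$ with $a,b,c\in\{\lfloor r/3\rfloor,\lceil r/3\rceil\}$, and put
\[
N=q^r,\qquad Q_1=q^a,\qquad Q_2=q^b,\qquad Q_3=q^c,\qquad W=Q_1Q_2 .
\]
Let $\epsilon$ be the largest integral power of $q$ not exceeding $1/(1000qr)$, and put $\delta=\epsilon^4$. Then \eqref{range} gives $N\ge(q/\epsilon)^{12}m^{3/2}$, whence
\begin{equation}\label{sizes}
\delta Q_j\in\mathbb{Z},\qquad mQ_j\le\delta N\qquad(j=1,2,3).
\end{equation}

Let $r_*$ denote either $r$ or $r'$, let $N_*=q^{r_*}$, and let $\lambda_*$ be the value that $G_{r_*}$ takes on at least $7/8$ of $\F_{N_*}$. Put $H_1=G_a$, $H_2=G_b$ and $H_3^*=G_{r_*-a-b}$. We drop the star when $r_*=r$. Since $\deg G_n\le mq^n$, we have
\[
\deg H_1,\ \deg H_2\le\delta N,\qquad \deg H_3^*\le\delta N_* .
\]
With $y=x^{Q_1}$ and $z=x^W$,
\begin{equation}\label{three}
G_{r_*}(x)=H_1(x)\oplus H_2(y)\oplus H_3^*(z).
\end{equation}
In the multiplicative case $G_{r_*}$ has at most $3\delta N_*$ zeros in $\F_{N_*}$, so $\lambda_*\ne0$.

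\subsection{From an approximate relation to an identity}

Fix an integer multiple $s_0$ of $\epsilon$ with $0.36\le s_0\le0.361$.

\begin{lemma}\label{localise}
Let $(\rho,s,\eta)$ be $(1/8,s_0,\epsilon^3)$ or $(\epsilon^3,\epsilon,\epsilon)$. Suppose that $G_r=\lambda$ at all but at most $\rho N$ points of $\F_N$. Then $G_r=\lambda$ at all but at most $\eta N$ points of $\F_N$. Moreover, there is a quotient $\Psi(X,y)$ of two polynomials with $\deg_X<sQ_1$ and $\deg_y<\eta N/Q_1$ such that
\begin{enumerate}
\item[(i)] $H_1(x)\oplus\Psi(x,x^{Q_1})$ is $(W,s)$-lacunary;
\item[(ii)] $\Psi(y^{N_*/Q_1},y)\ominus H_2(y)$ is $(Q_2,s+\delta)$-lacunary, for both values of $N_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify functions $\F_N\to\K$ with polynomials in $x$ of degree less than $N$. These have the basis
\[
x^iy^jz^l=x^{i+Q_1j+Wl},\qquad 0\le i<Q_1,\quad 0\le j<Q_2,\quad 0\le l<Q_3 .
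\]
For a multiple $\sigma\in(0,1)$ of $\delta$, let $V_1(\sigma)$ be spanned by the monomials with $i<\sigma Q_1$, and $V_2(\sigma)$ by those with $j<\sigma Q_2$. On $\F_N$ we have $x=y^{N/Q_1}=z^{N/W}$. So $V_1(\sigma)$ consists of the polynomials in $y$ of degree less than $\sigma N$, and $V_2(\sigma)$ of the polynomials in $z$ of degree less than $\sigma N$. Hence
\begin{gather*}
H_2(y)V_1(s-\delta)\subseteq V_1(s),\qquad H_3(z)V_2(s-\delta)\subseteq V_2(s),\\
\dim\bigl(V_1(\sigma)\cap V_2(\sigma')\bigr)=\sigma\sigma'N .
\end{gather*}
Let $\mathcal{B}\subset\F_N$ be the set on which $G_r\ne\lambda$.

\smallskip\noindent\emph{Step 1: a large space of solutions.} Define
\[
\mathcal{W}:=\begin{cases}
\{U\in V_1(s):H_1U\in V_2(s)\}&\text{(multiplicative case)},\\
\{U\in V_1(s)\cap V_2(s):H_1U\in V_1(s)+V_2(s)\}&\text{(additive case)}.
\end{cases}
\]
We claim that
\begin{equation}\label{dimW}
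\dim\mathcal{W}\ge(s^2-\rho-2\delta)N .
\end{equation}
In the additive case, \eqref{three} shows that $\mathcal{W}$ contains every element of $V_1(s-\delta)\cap V_2(s-\delta)$ that vanishes on $\mathcal{B}$, and this suffices.

In the multiplicative case, multiplication by $H_3(z)$ maps $V_2(s-\delta)$ injectively onto a subspace of codimension $\delta N$ in $V_2(s)$. So the $F\in V_2(s-\delta)$ that vanish on $\mathcal{B}$ and satisfy $H_3F\in V_1(s-\delta)$ form a space of dimension at least $(s(s-\delta)-\delta-\rho)N$. For such $F$, the function $U=H_2H_3F$ lies in $V_1(s)$, and $H_1U=\lambda F$ by \eqref{three}. Thus $F\mapsto U$ is an injection into $\mathcal{W}$, and \eqref{dimW} follows.

\smallskip\noindent\emph{Step 2: a solution of small degree.} Let $\mathcal{W}_0$ consist of the elements of $\mathcal{W}$ of degree less than $(\eta-\delta)N$ in $x$. After imposing $\delta N/\eta$ linear conditions on $U\in\mathcal{W}$, we may write
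\[
U=\sum_{0\le\nu<1/\eta}x^{\nu\eta N}U_\nu,\qquad \deg U_\nu<(\eta-\delta)N .
\]
Then $H_1U=\sum x^{\nu\eta N}H_1U_\nu$ with $\deg H_1U_\nu<\eta N$. So the summands have no monomial in common, and no reduction modulo $x^N-x$ occurs. The factor $x^{\nu\eta N}$ changes only the digit $l$, while $V_1(s)$, $V_2(s)$ and their sum and intersection are spanned by monomials singled out by $i$ and $j$. Hence every $U_\nu$ lies in $\mathcal{W}_0$. It follows that
\begin{equation}\label{dimW0}
\dim\mathcal{W}_0\ge\bigl(\eta(s^2-\rho-2\delta)-\delta\bigr)N>2\delta N .
\end{equation}
For the last inequality, $s^2-\rho-2\delta$ exceeds $0.004$ for the first triple and $\epsilon^2/2$ for the second, and $\epsilon\le10^{-3}$.

\smallskip\noindent\emph{Step 3: transfer to both fields.} For $F=\sum c_{ijl}\,x^{i+Q_1j+Wl}$ put
\[
F^{(1)}(X,y)=\sum c_{ijl}X^iy^{j+Q_2l},\qquad F^{(2)}(X,z)=\sum c_{ijl}X^{i+Q_1j}z^l .
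\]
On $\F_{N_*}$, the polynomial $F(x)$ defines the same function as each of
\[
F_*^{(1)}(y):=F^{(1)}(y^{N_*/Q_1},y),\qquad F_*^{(2)}(z):=F^{(2)}(z^{N_*/W},z).
\]
The first has degree less than $sN_*$ if $F\in V_1(s)$, and the second has degree less than $sN_*$ if $F\in V_2(s)$.

In the multiplicative case, \eqref{dimW0} lets us choose a nonzero $U\in\mathcal{W}_0$ such that $H_2$ divides $U_*^{(1)}$ for both values of $N_*$. Put
\[
B=H_1U,\qquad \Psi=U^{(1)},\qquad f=U_*^{(1)}/H_2,\qquad g=\lambda_*^{-1}H_3^*B_*^{(2)} .
\]
By \eqref{three}, we have $g(z)-f(y)=(G_{r_*}(x)/\lambda_*-1)f(y)$ on $\F_{N_*}$.

In the additive case, choose any nonzero $U\in\mathcal{W}_0$, and write $H_1U=B-A$ with $A\in V_1(s)$ and $B\in V_2(s)$, both of degree less than $\eta N$. Put
\[
\Psi=A^{(1)}/U^{(1)},\qquad f=A_*^{(1)}-H_2U_*^{(1)},\qquad g=B_*^{(2)}+(H_3^*-\lambda_*)U_*^{(2)} .
\]
Now $g(z)-f(y)=(G_{r_*}(x)-\lambda_*)U(x)$ on $\F_{N_*}$.

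In both cases $f$ and $g$ are polynomials of degree less than $(s+\delta)N_*\le0.37N_*$, and $f(y)=g(y^{Q_2})$ on at least $7/8$ of $\F_{N_*}$. By Lemma~\ref{two}, equality holds on all of $\F_{N_*}$, and $f$ is $(Q_2,s+\delta)$-lacunary.

Taking $N_*=N$, we find that $G_r(x)=\lambda$ whenever $U(x)\ne0$. Since $\deg U<\eta N$, this is the first assertion. The function in (i) is $B$ or $B/U$, according to the case, and the function in (ii) is $f$ or $f/U_*^{(1)}$. In the additive case $U\in V_2(s)$, so $U$ is $(W,s)$-lacunary and $U_*^{(1)}$ is $(Q_2,s)$-lacunary. This proves (i) and (ii).
\end{proof}

\subsection{Comparing the two fields}

Apply Lemma~\ref{localise} with the first triple. Its first assertion is the hypothesis for the second triple. Let $\Psi$ be the function obtained from the second triple, and put $R=N/Q_1=Q_2Q_3$ and $h=r'-r$. In this subsection lacunarity modulo $Q_2$ refers to the variable $y$.

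Comparing (ii) for the two values of $N_*$ shows that the function
\begin{equation}\label{partial}
\Psi(w^{q^h},y)\ominus\Psi(w,y)
\end{equation}
becomes $(Q_2,4\epsilon)$-lacunary on putting $w=y^R$. It is a quotient of polynomials of degree at most $2\epsilon R$ in $y$. By Lemma~\ref{lift}, with $v=y$, $D=2\epsilon R$ and $E=L=R$, the function \eqref{partial} is itself $(Q_2,8\epsilon)$-lacunary.

Substitute $w=X^{q^{hi}}$ in \eqref{partial} for $0\le i<r$, and combine the results with $\oplus$. With $L=q^{hr}$, we find that $\Psi(X,y)\ominus\Psi(X^L,y)$ is $(Q_2,8r\epsilon)$-lacunary. A second application of Lemma~\ref{lift}, with $v=X$, $D=\epsilon Q_1$ and $E=Q_1$, gives
\begin{equation}\label{free}
\Psi(X,y)\ominus\Psi(w,y)=P_1(w,X,y)/P_2(w,X,y),
\end{equation}
where $P_1,P_2$ are $(Q_2,16r\epsilon)$-lacunary polynomials of degree less than $Q_1$ in $X$.

The left side of \eqref{free} has no pole along $w=y^R$, because the numerator and denominator of $\Psi$ have degree less than $R$ in $y$. So any power of $w-y^R$ that divides $P_2$ also divides $P_1$. Cancelling it preserves lacunarity, since $w-y^R$ is a polynomial in $w$ and $y^{Q_2}$. We may therefore put $w=y^R$ in \eqref{free}. Together with (ii) for $N_*=N$, this shows that $\Psi(X,y)\ominus H_2(y)$ is a quotient of $(Q_2,(16r+2)\epsilon)$-lacunary polynomials of degree less than $Q_1$ in $X$.

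Now put $X=x$ and $y=x^{Q_1}$. As $Q_1\le\epsilon W$, the function $\Psi(x,x^{Q_1})\ominus H_2(x^{Q_1})$ is $(W,(16r+3)\epsilon)$-lacunary in $x$. By (i), we conclude that
\[
G_{a+b}(x)=H_1(x)\oplus H_2(x^{Q_1})
\]
is $(W,20r\epsilon)$-lacunary.

\subsection{Conclusion}

We can thus write $G_{a+b}(x)=\Xi(x,x^W)$, where $\Xi(X,Z)$ is a quotient of polynomials of degree at most $20r\epsilon W$ in $X$. By definition, $G_{a+b}(x^q)\oplus G(x)=G_{a+b}(x)\oplus G(x^W)$. So the equation
\begin{equation}\label{cobound}
\Xi(X^q,Z^q)\oplus G(X)=\Xi(X,Z)\oplus G(Z)
\end{equation}
holds when $Z=X^W$. Clear its denominators. By \eqref{sizes}, the degree in $X$ is then at most
\[
20(q+1)r\epsilon W+\deg G\le(0.03+q\delta)W<W .
\]
Hence \eqref{cobound} holds identically.

Expand both sides as Laurent series in $1/Z$ over $\K(X)$. Compare the leading coefficients in the multiplicative case, and the constant terms in the additive case. If $B(X)$ is the corresponding coefficient of $\Xi$, we obtain $B(X^q)\oplus G(X)=B(X)\oplus c$ with $c\in\K$. So $G$ is trivial. \qed

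\section{Proof of Theorem~\ref{lower}}

Put $k=\lfloor\log_q m\rfloor$ and $R=k+\lfloor\mu\sqrt k\rfloor$. For $w\ge0$, let $\mathcal{E}(w)$ be the set of positive integers $\nu<q^k$ with $\nu\equiv1\pmod q$ whose base $q$ digits have sum at most $w$. Let $C_r(w)$ be the number of strings of $r$ digits with sum at most $w$, counted up to rotation.

We first find $w$ with
\begin{equation}\label{count}
|\mathcal{E}(w)|\ge k+\sum_{r\le R}C_r(w).
\end{equation}
Let $\phi(z)=1+z+\cdots+z^{q-1}$, and take $z=e/\sqrt k$. Then
\[
(1-z)\sum_{w\ge0}|\mathcal{E}(w)|z^w=z\phi(z)^{k-1},
\]
and Burnside's lemma gives
\[
(1-z)\sum_{w\ge0}C_r(w)z^w=\frac1r\sum_{i=1}^{r}\phi\bigl(z^{r/(i,r)}\bigr)^{(i,r)}\le\frac{\phi(z)^r}{r}+\phi(z^2)^{r/2}.
\]
Here $\phi(z^2)^{r/2}=O(1)$ for $r\le R$. In the sum of $\phi(z)^r/r$ over $r\le R$, the terms with $r\le k-k^{2/3}$ are negligible, so
\[
\sum_{r\le R}\frac{\phi(z)^r}{r}\le(1+o(1))\frac{\phi(z)^R}{kz}=\bigl(e^{e\mu-2}+o(1)\bigr)\,z\phi(z)^{k-1}.
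\]
Since $e\mu<2$, and $z\phi(z)^{k-1}$ grows faster than any power of $k$,
\[
\sum_{w\ge0}z^w\Bigl(|\mathcal{E}(w)|-k-\sum_{r\le R}C_r(w)\Bigr)>0
\]
for large $k$. Hence \eqref{count} holds for some $w$, which we now fix.

Let $\nu\in\mathcal{E}(w)$. Replacing $\nu=\nu_0+q^r\nu_1$ by $\nu_0+\nu_1$, where $0\le\nu_0<q^r$, does not change the function $x^\nu$ on $\F_{q^r}$ and does not increase the digit sum. Repeating this, we reach an exponent with $r$ digits. Rotating these digits replaces $x^\nu$ by a conjugate. So there are at most $C_r(w)$ distinct functions $\Tr_{\F_{q^r}/\F_q}(x^\nu)$ on $\F_{q^r}$ with $\nu\in\mathcal{E}(w)$.

Let $\mathcal{V}$ be the space of $f=\sum_{\nu\in\mathcal{E}(w)}c_\nu x^\nu\in\F_q[x]$ such that $\Tr_{\F_{q^r}/\F_q}f$ vanishes on $\F_{q^r}$ for every $r\le R$. By \eqref{count}, $\dim\mathcal{V}\ge k$. By Lemma~\ref{AS}, each nonzero $f\in\mathcal{V}$ gives a short interval character $\chi_f$ of order $p$ and level $q^k$, hence also of level $m$. By construction,
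\[
S_r(\chi_f)=q^r\qquad(r\le R).
\]

For $R<r\le2k$ we average. For fixed $x$, the map $f\mapsto\chi_f(A_x)$ is a character of $\mathcal{V}$, so $\sum_{f\in\mathcal{V}}S_r(\chi_f)\ge0$. The mean of $S_r(\chi_f)$ over nonzero $f$ is therefore at least $-q^r/(q^k-1)$. For $r>2k$, Theorem~\ref{weil} gives $|S_r(\chi_f)|\le q^{k+r/2}$. So by \eqref{logL}, some nonzero $f\in\mathcal{V}$ satisfies
\[
\log|L(1,\chi_f)|\ge\sum_{r\le R}\frac1r-O\Bigl(\frac1k\Bigr)=\log R+\gamma-O\Bigl(\frac1k\Bigr).
\]
Thus $|L(1,\chi_f)|\ge e^{\gamma}R-O(1)$, as required. \qed

\section{Background results}

\subsection{Characters}

The following is the Riemann hypothesis for these $L$-functions; see \cite{Weil} and \cite[Chapters 4 and 9]{Rosen}.

\begin{theorem}[Weil]\label{weil}
Let $\chi$ be a nonprincipal Dirichlet character to a modulus of degree $m$, or a nontrivial short interval character of level $m$. Then $|S_r(\chi)|\le mq^{r/2}$ for all $r\ge1$.
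\end{theorem}

The next two lemmas are standard. For $f\in x\F_q[x]$ and monic $A$, put
\[
\chi_f(A):=\exp\Bigl(\frac{2\pi i}{p}\Tr_{\F_q/\F_p}\sum_{A(\alpha)=0}f(\alpha)\Bigr),
\]
the roots being counted with multiplicity. Then $\chi_f(A_x)=\exp(\frac{2\pi i}{p}\Tr_{\F_{q^r}/\F_p}f(x))$ for $x\in\F_{q^r}$.

\begin{lemma}\label{AS}
The short interval characters of level $m$ and order $p$ are exactly the $\chi_f$ with $f\ne0$, $\deg f\le m$, and all exponents of $f$ prime to $p$.
\end{lemma}

\begin{proof}
The power sums of the roots of $A$ are the coefficients of $-u\frac{d}{du}\log(u^{\deg A}A(1/u))$. So $f\mapsto\chi_f$ is a homomorphism to the characters of $U_m/U_m^p$. If $f$ has leading term $cx^\nu$, then the sum of $f$ over the roots of $T^\nu-a$ is $c\nu a$. So the homomorphism is injective on polynomials with exponents prime to $p$. Both groups have order $q^{m-\lfloor m/p\rfloor}$.
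\end{proof}

\begin{lemma}\label{dictionary}
Let $\chi$ be as in Theorem~\ref{upper}. There is a polynomial $G$ with $\deg G\le(q-1)m$, nontrivial in one of the two cases, with the following property. For every $r$, if $\chi(A_x)$ is constant and nonzero on a subset of $\F_{q^r}$, then $G_r$ is constant on that subset.
\end{lemma}

\begin{proof}
Suppose that $\chi$ has squarefree modulus $M$. Identify the complex roots of unity of order prime to $p$ with $\K^\times$. Every homomorphism $\F_{q^d}^\times\to\K^\times$ is a power map. Writing its exponent in base $q$, and using the Chinese remainder theorem, we get
\[
\chi(A)=\prod_{M(\beta)=0}A(\beta)^{b_\beta},\qquad 0\le b_\beta\le q-1,
\]
for $A$ prime to $M$. Take $G=\prod(\beta-x)^{b_\beta}$ in the multiplicative case. Then $G_r(x)=\chi(A_x)$ whenever $M(x)\ne0$.

If $\chi$ is a short interval character, its order is a power of $p$, so some power of $\chi$ is a character $\chi_f$ as in Lemma~\ref{AS}. Take $G=f+f^p+\cdots+f^{q/p}$ in the additive case. Then $G_r(x)=\Tr_{\F_{q^r}/\F_p}f(x)$.

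If $G$ were trivial, then $|S_r(\chi)|$ or $|S_r(\chi_f)|$ would be $q^r+O_G(1)$ for all $r$, contrary to Theorem~\ref{weil}.
\end{proof}

\subsection{Lacunary polynomials}

We use B\'ezout's theorem on $\mathbb{P}^1\times\mathbb{P}^1$ in the following form. If $u,v\in\K[X,Y]$ are nonzero and coprime, then
\begin{equation}\label{bezout}
\dim\K[X,Y]/(u,v)\le\deg_Xu\,\deg_Yv+\deg_Yu\,\deg_Xv .
\end{equation}
The polynomial $u$ in the next proof is an error locator, as in the Berlekamp--Welch decoder.

\begin{lemma}\label{two}
Let $N=QQ'$, where $Q,Q'\ge100$ are powers of $q$. Let $f,g\in\K[x]$ have degree at most $0.37N$. If $f(x)=g(x^Q)$ on at least $7/8$ of $\F_N$, then this holds on all of $\F_N$, and $f$ is $(Q,\theta)$-lacunary for any $\theta\ge0$ with $\deg g\le\theta N$.
\end{lemma}

\begin{proof}
For $v\in\K[X,Y]$ put $v^\flat(x)=v(x,x^Q)$ and $v^\sharp(y)=v(y^{Q'},y)$. Say that a pair of polynomials $(f_1,f_2)$ \emph{matches at} $x$ if $f_1(x)=f_2(x^Q)$. Every pair $(v^\flat,v^\sharp)$ matches on $\F_N$.

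Conversely, suppose that $(f_1,f_2)$ matches on $\F_N$. Then $f_1(x)-f_2(x^Q)=(x^N-x)c(x)$ for some polynomial $c$, and the pair comes from $v=f_2(Y)+(Y^{Q'}-X)c(X)$. If $f_1$ and $f_2$ have degree less than $N$, we may instead take the unique $v$ with $\deg_Xv<Q$, $\deg_Yv<Q'$ and $v^\sharp=f_2$. Every $v$ with these degree bounds satisfies
\begin{equation}\label{degrees}
\deg_Xv\le(\deg v^\sharp)/Q',\qquad \deg_Yv\le(\deg v^\flat)/Q .
\end{equation}
So the second assertion of the lemma follows from the first.

Suppose now that $(f,g)$ fails to match on a set $\mathcal{B}\subset\F_N$ of size $\rho N$, where $0<\rho\le1/8$. By counting coefficients, there is $u\ne0$ with $\deg_Xu\le\sqrt\rho\,Q$ and $\deg_Yu\le\sqrt\rho\,Q'$ such that $u^\flat$ vanishes on $\mathcal{B}$. The polynomials $u^\flat$ and $u^\sharp$ are nonzero and have degree at most $1.01\sqrt\rho\,N$. The pair $(u^\flat f,u^\sharp g)$ matches on $\F_N$ and has degrees less than $N$. So there is $v$ with $\deg_Xv<Q$, $\deg_Yv<Q'$ and
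\begin{equation}\label{uv}
v^\flat=u^\flat f,\qquad v^\sharp=u^\sharp g .
\end{equation}

Dividing $u$ and $v$ by their greatest common divisor preserves \eqref{uv}, so we may assume that they are coprime. By \eqref{uv}, we still have $u^\flat(x)=u^\sharp(x^Q)=0$ for $x\in\mathcal{B}$. In particular $u$ is not constant, so $v\ne0$. Write $\deg u^\flat=\alpha N$ and $\deg u^\sharp=\beta N$. Then $\alpha$ and $\beta$ lie in $[\rho,1.01\sqrt\rho\,]$. By \eqref{bezout}, \eqref{degrees} and \eqref{uv},
\begin{equation}\label{above}
\dim\K[X,Y]/(u,v)\le\bigl(2\alpha\beta+0.37(\alpha+\beta)\bigr)N .
\end{equation}

For a lower bound, let $\mathcal{O}$ be the ring of pairs that match on $\F_N\setminus\mathcal{B}$, and put $\mathbf{u}=(u^\flat,u^\sharp)$. The ring $\mathcal{O}$ has finite codimension in $\K[x]\times\K[y]$, on which multiplication by $\mathbf{u}$ is injective. Hence $\dim\mathcal{O}/\mathbf{u}\mathcal{O}=(\alpha+\beta)N$. By the second paragraph of the proof, the image of $\K[X,Y]$ has codimension at most $\rho N$ in $\mathcal{O}$. Since $(f,g)\in\mathcal{O}$, equation \eqref{uv} shows that the ideal $(u,v)$ maps into $\mathbf{u}\mathcal{O}$. Therefore
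\[
\dim\K[X,Y]/(u,v)\ge(\alpha+\beta-\rho)N .
\]
Put $\tau=(\alpha+\beta)/2$. Comparing with \eqref{above}, and using $\alpha\beta\le\tau^2$, we obtain
\[
1.26\le2\tau+\rho/\tau .
\]
The right side is convex in $\tau$. At $\tau=\rho$ it equals $1+2\rho\le1.25$, and at $\tau=1.01\sqrt\rho$ it is less than $1.07$. This is a contradiction.
\end{proof}

The last lemma undoes a substitution. In it, $\mathbf{y}$ denotes either the single variable $y$ or the pair $(X,y)$, and $v$ denotes the first variable of $\mathbf{y}$. Lacunarity refers to $y$.

\begin{lemma}\label{lift}
Let $0\le\theta<1/2$, and let $Q,D,E,L$ be positive integers with $4D\le E$ and $E\mid L$. If $v=y$, assume also that $Q$ divides $D$ and $E$. Let $\Lambda_1,\Lambda_2\in\K[w,\mathbf{y}]$ have degree at most $D$ in $v$, with $\Lambda_2\ne0$. Suppose that $\Lambda_1/\Lambda_2$ becomes $(Q,\theta)$-lacunary on putting $w=v^L$. Then $\Lambda_1/\Lambda_2$ is a quotient of two $(Q,2\theta)$-lacunary polynomials of degree less than $E$ in $v$.
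\end{lemma}

\begin{proof}
Let $F_1/F_2$ be the value of $\Lambda_1/\Lambda_2$ at $w=v^L$, where $F_1,F_2\in\K[\mathbf{y}]$ are $(Q,\theta)$-lacunary. Call a monomial \emph{bad} if its exponent of $v$ has residue at least $E-D$ modulo $E$. We first find a nonzero $(Q,\theta)$-lacunary polynomial $u$ such that $uF_1$ and $uF_2$ contain no bad monomial.

Let $J=\lfloor\theta Q\rfloor$, and let $d$ be the number of variables in $\mathbf{y}$. Allow $u$ to have degree less than $K$ in each variable, where $K\to\infty$. There are $(1+o(1))(J+1)K^d/Q$ unknown coefficients. Every exponent of $y$ in $uF_i$ has residue at most $2J$ modulo $Q$, so the number of linear conditions is at most
\[
(2+o(1))\,\frac{D}{E}\,(2J+1)\frac{K^d}{Q}\le\Bigl(J+\frac12+o(1)\Bigr)\frac{K^d}{Q}.
\]
Hence $u$ exists.

We may now write
\[
uF_i=\sum_{0\le\nu<L/E}v^{\nu E}P_{i,\nu}(v^L,\mathbf{y})\qquad(i=1,2),
\]
where each $P_{i,\nu}\in\K[w,\mathbf{y}]$ is $(Q,2\theta)$-lacunary and has degree less than $E-D$ in $v$. The polynomial
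\[
\sum_{0\le\nu<L/E}v^{\nu E}\bigl(\Lambda_2P_{1,\nu}-\Lambda_1P_{2,\nu}\bigr)
\]
has degree less than $L$ in $v$ and vanishes at $w=v^L$, so it is zero. Each bracket has degree less than $E$ in $v$, so each bracket is zero. Since $uF_2\ne0$, some $P_{2,\nu}$ is nonzero, and then $\Lambda_1/\Lambda_2=P_{1,\nu}/P_{2,\nu}$.
\end{proof}

\end{document}
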